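# Liquid-vapour asymmetry without pressure mixing: an exact analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

The mixed-field description of near-critical fluids, tested numerically by Wilding and Müller, attributes the leading liquid-vapour asymmetry to linear mixing of temperature and chemical potential. It has since been displaced by "complete scaling", in which the pressure also enters the scaling fields. We prove two results that favour the earlier description. First, in any dimension and at any strength of asymmetry, no grand partition function can obey the standard finite-size form of complete scaling unless the pressure drops out of the ordering field. Second, we treat the square lattice gas with an arbitrary finite-range asymmetric interaction, to first order in its strength and with no scaling hypothesis. The coexistence chemical potential is analytic through the critical point, so there is no Yang-Yang anomaly. The diameter has the energy-like singularity $t\ln t$ and no $t^{2\beta}$ term.

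## 1 Introduction

Simulation estimates of fluid critical points usually rest on finite-size scaling (FSS). Since fluids lack particle-hole symmetry, one must first decide which combinations of thermodynamic variables play the roles of the Ising temperature and field. Rehr and Mermin [1] used combinations of temperature and chemical potential, and Bruce and Wilding [2] built these into an FSS theory.

Wilding and Müller [3] tested that theory on a decorated lattice gas and a polymer model. They found that two linear mixing parameters carry the joint distribution of density and energy onto its Ising counterpart, and also account for the asymmetry of the coexisting phases. They deduced that the apparent critical density of a box of side $L$ is displaced by an amount of order $L^{-(1-\alpha)/\nu}$.

Fisher, Orkoulas and Kim [4] later argued that a generic fluid also requires the pressure in its scaling fields. The chemical potential at coexistence then has divergent curvature (a Yang-Yang anomaly), and the diameter gains a dominant $|T-T_c|^{2\beta}$ term. Kim and Fisher [5,6] extended this theory to finite systems and concluded that the shift found in [3] is overtaken by a term $L^{-2\beta/\nu}$. Their finite-size form underlies the simulation estimates of the anomaly in [7]. Complete scaling is now the standard framework [8], and it is realised in the bulk by soluble models with fluctuating cell volumes [9].

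Whether ordinary short-ranged interactions generate pressure mixing has not been settled. Early field theory found no anomaly [10], although a later comparison found the two approaches nearly equivalent [11]. A two-dimensional simulation detected no $2\beta$ term [12]. Decorated lattice gases [13] have no anomaly, but they are constructed to map exactly onto the Ising model. Rigorous planar Ising universality has recently been obtained for weak finite-range interactions [14], but only for those that preserve the spin-flip symmetry.

Here we approach the question analytically. After recalling the two theories, we show that the finite-size form of pressure mixing contradicts the analyticity of the partition function (Theorem 1). We then introduce a planar lattice gas with a general asymmetric interaction, and determine its coexistence curve and diameter to first order in the asymmetry (Theorem 2). The proof is given first for the subcritical region and then for the critical limit.

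## 2 Background

Consider a periodic box of volume $L^d$ with grand partition function $\Xi_L$, density $\rho$ and energy density $u$. In [2,3] the scaling fields are
$$
\tau=w_c-w+s(\mu-\mu_c),\qquad h=\mu-\mu_c+r(w_c-w), \tag{2.1}
$$
where $w$ and $\mu$ are the coupling and chemical potential in units of $k_BT$. The conjugate operators, proportional to $\rho-su$ and $u-r\rho$, are taken to have the Ising distribution. The coexistence line $h=0$ is then smooth, and the singular part of the diameter is proportional to that of the energy.

Complete scaling uses the reduced deviations $\check t,\check\mu,\check p$ of the temperature, chemical potential and pressure from their critical values, with $\check p=(p-p_c)/\rho_ck_BT_c$. To linear order its fields are
$$
\tilde p=\check p-k_0\check t-\check\mu,\qquad
\tilde t=\check t-l_1\check\mu-j_1\check p,\qquad
\tilde h=\check\mu-k_1\check t-j_2\check p. \tag{2.2}
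$$
Its finite-size hypothesis, equations (2.2) and (2.3) of [5], is
$$
\rho_c\tilde p=L^{-d}\,\mathcal Y\big(U_t\tilde tL^{1/\nu},\,U_h\tilde hL^{d-\kappa};\dots\big),\qquad \kappa=\beta/\nu. \tag{2.3}
$$
Here $p=k_BTL^{-d}\ln\Xi_L$ is the pressure of the finite system, and the dots denote irrelevant variables. The mixed-field theory is the case $j_1=j_2=0$. The coefficient $j_2$ alone is responsible for the Yang-Yang anomaly, the $2\beta$ diameter and the $L^{-2\beta/\nu}$ shift [4,6,7].

## 3 Exact results

### 3.1 The finite-size spectrum of $p_L(\rho)$

On the critical isotherm, set $\check\mu=vL^{\kappa-d}/[U_h(1-j_2)]$ and $\Psi_L(v)=L^d\rho_c\tilde p$. By the definition of the pressure,
$$
\Psi_L(v)=A_L+\ln\langle e^{vX_L}\rangle, \tag{3.1}
$$
where $A_L$ is a constant, $X_L\propto L^\kappa(\rho-\rho_c)$, and the average is taken at criticality. Since $\tilde h=(1-j_2)\check\mu-j_2\tilde p$, hypothesis (2.3) reads
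$$
\Psi_L(v)=Y\big(v-JL^{-\kappa}\Psi_L(v)\big)+O(L^{-\omega}),\qquad J=U_hj_2/\rho_c, \tag{3.2}
$$
with $Y(v)=\mathcal Y(0,v;0)$.

The remainder collects the other corrections, and $\omega>\kappa$. In three dimensions $\kappa\simeq0.52$, whereas the irrelevant variable and the mixing into $\tilde t$ contribute exponents $0.83$ and $0.89$. In two dimensions $\kappa=1/8$ and the mixing exponent is $7/8$. Matching to the bulk critical isotherm requires $Y(v)\sim|v|^{d/(d-\kappa)}$ at large $|v|$, a power strictly between 1 and 2.

**Theorem 1.** *Let $\Psi_L$ have the form (3.1) for any real random variables $X_L$ with finite exponential moments and any constants $A_L$. Suppose that $\Psi_L(v)\to Y(v)$ for every real $v$, where $Y$ is finite, is not affine, and is $o(v^2)$ as $|v|\to\infty$. If (3.2) holds uniformly on some interval $[-a,a]$ with $\omega>\kappa>0$, then $J=0$.*

Since $X_L$ and $A_L$ are arbitrary, the theorem also covers an $L$-dependent choice of reference point, as allowed in [5]. The proof rests on a general restriction on corrections to scaling.

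**Lemma 1.** *Let $Z_L$ be entire functions, bounded on each compact set uniformly in $L$. Suppose that, uniformly on $[-a,a]$,*
$$
Z_L=\sum_{k=0}^{n}L^{-\omega_k}Z^{(k)}+O(L^{-\omega_{n+1}}),\qquad 0=\omega_0<\dots<\omega_{n+1},
$$
*with bounded coefficient functions $Z^{(k)}$. Then every $Z^{(k)}$ extends to an entire function.*

*Proof.* Assume the claim for indices below $k$. The functions
$$
f_L=L^{\omega_k}\Big(Z_L-\sum_{i<k}L^{-\omega_i}Z^{(i)}\Big)
$$
are entire. They are $O(L^{\omega_k})$ on each compact set, and equal $Z^{(k)}+O(L^{-\epsilon})$ on $[-a,a]$, where $\epsilon=\omega_{k+1}-\omega_k$.

Let $\mathcal M(r)$ be the maximum of $|f_{2L}-f_L|$ on the ellipse $v=\frac a2(\zeta+\zeta^{-1})$, $|\zeta|=r$. For $r=1$ the ellipse is the interval itself. For $1<r<r'$, Hadamard's three-circles theorem gives
$$
\mathcal M(r)\le\mathcal M(1)^{1-\vartheta}\mathcal M(r')^{\vartheta}\le C_{r'}L^{-\epsilon(1-\vartheta)+\omega_k\vartheta},\qquad\vartheta=\frac{\ln r}{\ln r'}.
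$$
For any fixed $r$, a large enough $r'$ makes this $O(L^{-\epsilon/2})$. Along a doubling sequence of sizes, $f_L$ therefore converges uniformly on every compact set. Its limit is entire and equals $Z^{(k)}$ on the interval. ∎

*Proof of Theorem 1.* The functions $Z_L=e^{A_L}\langle e^{vX_L}\rangle$ are entire and satisfy $|Z_L(v)|\le Z_L(\mathrm{Re}\,v)$. They are convex and convergent on the real axis, hence uniformly bounded on compact sets. By Vitali's theorem they converge to an entire function $Z$, equal to $e^Y$ for real $v$.

Iterating (3.2) once gives, on $[-a,a]$,
$$
Z_L=Z-JL^{-\kappa}Z'\ln Z+O\big(L^{-\min(\omega,2\kappa)}\big). \tag{3.3}
$$
Suppose $J\ne0$. By Lemma 1, $Z'\ln Z$ extends to an entire function. Since $Z'\not\equiv0$, the function $Y=\ln Z$ then extends meromorphically to the plane, with derivative $Z'/Z$.

The derivative of a meromorphic function has no residues, whereas $Z'/Z$ has a positive residue at every zero of $Z$. So $Z$ has no zeros and $Y$ is entire. But $\mathrm{Re}\,Y(v)\le Y(\mathrm{Re}\,v)\le o(|v|^2)$, so the Borel-Carathéodory inequality forces $Y$ to be affine. This contradicts the hypothesis. ∎

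In physical terms, pressure mixing would place logarithmic branch points at the Yang-Lee zeros of $Z$. Any fluid obeying (2.3) therefore has $j_2=0$. Within this family of scaling forms, the leading asymmetry of $p_L(\rho)$ is the field-mixing term $L^{-(1-\alpha-\beta)/\nu}$, and the density shift is $L^{-(1-\alpha)/\nu}$, as found in [3].

The same argument applies to $j_1$ in three dimensions, with one proviso. Move along the straight line in the $(\mu,w)$ plane tangent to $\tilde h=0$, and scale the displacement by $L^{1/\nu}$. Then $Y\sim|v|^{2-\alpha}$, and $j_1$ contributes a multiple of $L^{-(1-\alpha)/\nu}Z'\ln Z$ to $Z_L$. Hence $j_1=0$, provided no other correction carries exactly this power of $L$.

Theorem 1 does not by itself exclude a bulk anomaly. For example, the correction function $vZ''$ is entire, yet for a power-law $Y$ it grows like $Z'\ln Z$. A model such as those of [9] may thus have bulk pressure mixing, but it cannot obey (2.3). We next examine the bulk directly.

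### 3.2 The asymmetric lattice gas

Let $\sigma_x=\pm1$ mark the occupied and empty sites of $\mathbb Z^2$, with Boltzmann weight
$$
\exp\Big[K\sum_{\langle xx'\rangle}\sigma_x\sigma_{x'}+h\sum_x\sigma_x+g\sum_xO_x\Big]. \tag{3.4}
$$
The $O_x$ are the translates of an arbitrary function $O$ of finitely many spins that is odd under $\sigma\to-\sigma$. Every translation-invariant finite-range perturbation is the sum of such a term and an even term, and the latter causes no asymmetry. The coefficients of $O$ may depend analytically on $K$.

Write $t=K-K_c>0$ and $y=e^{-2K}$. From now on $\langle\cdot\rangle$ denotes the plus phase at $g=h=0$. Put $m=\langle\sigma_0\rangle$ and define
$$
R(K)=\frac{\langle O\rangle}{m},\qquad D(K)=\sum_x\big\langle\sigma_x\,(O-R\sigma_0)\big\rangle. \tag{3.5}
$$

The first quantity locates the coexistence line. Let $(h,g)\to0$ with limiting direction $(\hat h,\hat g)$. Any limit of translation-invariant Gibbs states is a mixture of the two Ising phases [15]. By convexity of the pressure, it maximises the average of $\hat h\sigma_0+\hat gO$. It is thus the plus or the minus phase according to the sign of $\hat h+\hat gR$. Liquid and vapour can therefore coexist only at
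$$
h_\sigma=-gR(K)+o(g). \tag{3.6}
$$

Along this line the perturbation is $g\sum_x(O_x-R\sigma_x)$. The linear response of $\langle\sigma_0\rangle$ is $gD$, and by spin-flip symmetry it is the same in both phases. To first order in perturbation theory, the diameter is consequently
$$
\rho_d=\tfrac12+\tfrac12\,gD(K). \tag{3.7}
$$

If the asymmetry generated a coefficient $j_2$ of order $g$, complete scaling would put a term $t^2\ln t$ into $R$ and a term $t^{2\beta}=t^{1/4}$ into $D$. Neither occurs.

**Theorem 2.** *For every odd local function $O$:*

*(a) $R$ extends analytically through $K_c$. If the coefficients of $O$ are constant, $R$ is a rational function of $y$ with poles only at $y=0,\pm1$.*

*(b) As $t\downarrow0$,*
$$
D(K)=D_0+D_1\,t\ln t+D_2\,t+O(t^{21/20}). \tag{3.8}
$$
*The coefficient $D_1$ is a linear functional of $O|_{K=K_c}$, and it is not identically zero.*

Particular odd correlations have long been known to be algebraic multiples of $m$ [16]. General local odd fields were treated at criticality by Gheissari, Hongler and Park [17], also using fermions with a spin insertion. The grading by "level" used below is a lattice counterpart of the descendant counting of Cardy and Mussardo [18]. The summation over $x$ near $K_c$, needed for (b), is the main new step.

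By linearity it suffices to prove the theorem for constant coefficients. Both $R$ and $D$ are unchanged when $O$ is averaged over the symmetries of the square, so we may also take $O$ to have those symmetries.

### 3.3 The 2D Ising model and the form of its odd operators

We use the standard fermionic solution [19,20]. Let $\hat\sigma_j$ and $\hat\tau_j$ measure and flip spin $j$ of a row, and let $\tanh K^*=y$. The transfer matrix is
$$
V\propto e^{\frac K2\sum\hat\sigma_j\hat\sigma_{j+1}}\,e^{K^*\sum\hat\tau_j}\,e^{\frac K2\sum\hat\sigma_j\hat\sigma_{j+1}}.
$$
Write $\hat\sigma_j\hat\sigma_{j+1}=a_jb_j$ and $\hat\tau_j=b_{j-1}a_j$, where the $a_j,b_j$ anticommute and $a_j^2=-b_j^2=1$.

For a pair $f=(f_1,f_2)$ of functions $f_i=\sum_jf_{i,j}z^j$ of $z=e^{iq}$, put $\psi(f)=\sum_j(f_{1,j}a_j+f_{2,j}b_j)$. Then $\|\psi(f)\|\le C\|f\|_2$. Let $\Pi_+$ and $\Pi_-$ retain the powers $j\ge0$ and $j<0$ respectively, and let $S=\Pi_+-\Pi_-$. Define
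$$
\alpha_1=y\frac{1-y}{1+y},\qquad\alpha_2=y\frac{1+y}{1-y},\qquad
\lambda_\pm=\Big(\frac{1-\alpha_2z^{\pm1}}{1-\alpha_1z^{\pm1}}\Big)^{1/2},\qquad\varphi=\frac{\lambda_+}{\lambda_-},
$$
and $\cosh\gamma=\cosh2K\cosh2K^*-\cos q$.

For $K>K_c$ one has $\alpha_1<\alpha_2<1$. The plus phase is then represented on a Fock space with vacuum $\Omega$, normalised so that $V\Omega=\Omega$ and $\|V\|=1$, with the following properties.

- **(F1)** $V\psi(f)=\psi(Mf)V$, where $M=\cosh\gamma-\sinh\gamma\begin{pmatrix}0&\varphi\\\varphi^{-1}&0\end{pmatrix}$. The entries of $M$ are Laurent polynomials, because $\varphi^{\pm1}\sinh\gamma=(1-\alpha_1z^{\mp1})(1-\alpha_2z^{\pm1})/2y$.
- **(F2)** If $f_1=-\varphi f_2$, then $\psi(f)\Omega=0$. If $f_1=\varphi f_2$, then $\psi(f)$ is a creation operator and $Mf=e^{-\gamma}f$.
- **(F3)** $\hat\sigma_0$ is unitary and $\hat\sigma_0\psi(f)\hat\sigma_0=\psi(Sf)$.

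We also use three known properties of $G(x)=\langle\sigma_0\sigma_x\rangle$ [20,21]. For $t>0$, $G-m^2$ decays exponentially. For small $t$, $G(0,\ell)\le C(\ell^{-1}+t)^{1/4}$. At criticality, $G_c(x)\sim\text{const}\cdot|x|^{-1/4}$ with the same constant in all directions.

Throughout, $0<t\le t_*$ for a small fixed $t_*$ when estimates are made, and $n=|x|+2$. Constants $C$ are independent of $t$ and $x$.

#### 3.3.1 The subcritical region

Let $\mathcal R$ be the ring of rational functions of $y$ with poles only at $0,\pm1$. Put $c^*=\cosh2K^*$ and $s^*=\sinh2K^*$. Direct conjugation gives
$$
V^{\pm1}\hat\sigma_0V^{\mp1}=\big[c^*\pm s^*(b_{-1}\cosh K\mp a_{-1}\sinh K)(a_0\cosh K\mp b_0\sinh K)\big]\hat\sigma_0. \tag{3.9}
$$
Also, $\hat\sigma_j$ is a product of bond operators times $\hat\sigma_0$. By (F1), every odd local $O$ is therefore represented by an operator $A\hat\sigma_0$. Here $A$ is an even polynomial in finitely many fermions, with coefficients in $\mathcal R$. For $x_2$ above the support of $O$,
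$$
\langle\sigma_xO\rangle=\langle\Omega,\hat\sigma_{x_1}V^{x_2}A\hat\sigma_0\Omega\rangle. \tag{3.10}
$$

We bring $A$ to normal form by a Wiener-Hopf splitting. For Laurent polynomials $p,p'$ define
$$
\begin{aligned}
f[p,p']&=2\big(\Pi_+\lambda_-^{-1}p+\Pi_-\lambda_+p',\ \ \Pi_-\lambda_+^{-1}p+\Pi_+\lambda_-p'\big),\\
c[p,p']&=\big(\lambda_-^{-1}p+\lambda_+p',\ \ \lambda_+^{-1}p+\lambda_-p'\big).
\end{aligned}\tag{3.11}
$$
The map $(p,p')\mapsto f$ is a bijection on pairs of Laurent polynomials. Indeed, on monomials it is triangular with diagonal entries 2. Its matrix entries, and those of its inverse, are polynomials in $\alpha_1,\alpha_2$.

Since $c_1=\varphi c_2$, $\psi(c)$ is a creation operator. Using $2\Pi_\pm=1\pm S$, one finds
$$
S(f-c)=\big(\lambda_-^{-1}p-\lambda_+p',\ -\lambda_+^{-1}p+\lambda_-p'\big).
$$
This satisfies the annihilation condition of (F2). By (F3), $\psi(f-c)\hat\sigma_0\Omega=0$.

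In any product of fermions acting on $\hat\sigma_0\Omega$, we can now move the parts $\psi(f-c)$ to the right. This gives Wick's rule, with contraction
$$
\mathcal K(f,f')=\{\psi(f-c),\psi(f')\}=m^{-1}\langle\Omega,\psi(f)\psi(f')\hat\sigma_0\Omega\rangle. \tag{3.12}
$$
We regard the Wick expansion of $A$ as an element of the exterior algebra on the pairs $(p,p')$, and call it the *symbol* of $O$. The vector $A\hat\sigma_0\Omega$ is obtained by replacing each factor $(p,p')$ of the symbol by $\psi(c[p,p'])$ and acting on $\hat\sigma_0\Omega$.

Because $f'$ is a Laurent polynomial, (3.12) involves only finitely many Taylor coefficients of $\lambda_\pm^{\pm1}$. These are polynomials in $\alpha_1,\alpha_2\in\mathcal R$. All coefficients of the symbol therefore lie in $\mathcal R$. Terms containing creation operators are orthogonal to $\Omega$, so the scalar term of the symbol is $R$. **This proves Theorem 2(a).**

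As an example, take three consecutive spins in a row, so that $A=a_1b_1$. The fermion $a_1$ corresponds to $p=\frac12z+\frac14(\alpha_1-\alpha_2)$ and $p'=0$. Then (3.12) gives
$$
R=1-\tfrac14(\alpha_2-\alpha_1)^2=1-\frac{4y^4}{(1-y^2)^2}.
$$
This agrees with the low-temperature series $1-4y^4-8y^6-\cdots$.

To estimate the remaining terms of the symbol, we use the following basis of Laurent polynomials:
$$
\epsilon_{2k}=(1+z^{-1})(2-z-z^{-1})^k,\qquad\epsilon_{2k+1}=(1-z^{-1})(2-z-z^{-1})^k.
$$
The polynomial $\epsilon_l$ vanishes to order $l$ at $z=1$. Put $e_l=(\epsilon_l,0)$ for $l\ge0$ and $e'_l=(0,\epsilon_{l-1})$ for $l\ge1$. The *level* of an exterior monomial in these vectors is the sum of its indices.

**Lemma 2.** *Suppose that the symbol of $O$ contains only monomials of level at least $\Lambda\ge1$. Then, for $x_2\ge|x_1|/2$,*
$$
|\langle\sigma_xO\rangle|\le C|\ln t|^{1/2}\,n^{-\Lambda-1/4}. \tag{3.13}
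$$

*Proof.* The claim is trivial for bounded $x$. Up to constant factors, $|\lambda_\pm|^2$, $\gamma$ and $t+|q|$ are all comparable. A basis vector of index $l$ therefore has $|c|^2\le C\gamma^{2l-1}$. Integrating over $q$ gives, for some $c_0>0$,
$$
\|e^{-\ell\gamma}c\|_2\le Ce^{-c_0t\ell}\times\begin{cases}\ell^{-l},&l\ge1,\\|\ln t|^{1/2},&l=0.\end{cases}
$$
The vector $e_0$ occurs at most once in a monomial.

Take $\ell=\lfloor x_2/2\rfloor$ in (3.10), and move $V^\ell$ through the creation operators. Each monomial contributes
$$
\Big\langle V^{x_2-\ell}\hat\sigma_{x_1}\Omega,\ \prod_i\psi(e^{-\ell\gamma}c^{(i)})\,V^\ell\hat\sigma_0\Omega\Big\rangle.
$$
Since $\|V^\ell\hat\sigma_j\Omega\|^2=G(0,2\ell)$, this is at most
$$
C|\ln t|^{1/2}\ell^{-\Lambda}e^{-c_0t\ell}(\ell^{-1}+t)^{1/4}.
$$
The exponential absorbs the factor $(1+t\ell)^{1/4}$, which gives (3.13). ∎

Let $\Delta_1$ and $\Delta_2$ be the second differences along the two axes.

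**Lemma 3.** *The fields $\Delta_1\sigma_0$ and $\Delta_2\sigma_0$ have level 2. If $O$ is invariant under both axis reflections, there are $\eta_1,\eta_2\in\mathcal R$ such that the symbol of*
$$
O-R\sigma_0-\eta_1\Delta_1\sigma_0-\eta_2\Delta_2\sigma_0
$$
*contains only levels 4 and higher.*

*Proof.* The reflection $x_1\to-x_1$ acts by $a_j\to ib_{-1-j}$ and $b_j\to ia_{-1-j}$. By (3.11), this sends $(p,p')$ to $i(p^\flat,p'^\flat)$, where $p^\flat(z)=z^{-1}p(1/z)$. Note that $\epsilon_l^\flat=(-1)^l\epsilon_l$.

The reflection $x_2\to-x_2$ transposes $A\hat\sigma_0$. Transposition reverses products and sends $a_j\to a_j$, $b_j\to-b_j$. After $\hat\sigma_0$ is returned to the right, the action on fermions is $(f_1,f_2)\to(Sf_1,-Sf_2)$. By (3.11) this is $(p,p')\to(p,-p')$.

The expectation (3.12) is invariant under both operations, so they act on symbols term by term. Consider a monomial of degree $2k$ and level $\Lambda$, with $k'$ primed factors. The two reflections multiply it by $(-1)^{k+\Lambda-k'}$ and $(-1)^{k+k'}$. It is invariant only if $\Lambda$ and $k+k'$ are both even.

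Monomials of degree four or more have level at least 4. Below level 4, the only invariant monomials are thus $1$, $e_0\wedge e'_2$ and $e_1\wedge e'_1$.

From (3.11), the fermions $a_0,b_{-1}$ correspond to $\frac14(e_0\pm e_1)$, and $b_0,a_{-1}$ correspond to $\frac14(e'_1\pm e'_2)$. Using (3.9) and $s^*\sinh2K=1$, the polynomials $A$ for $\Delta_1\sigma_0$ and $\Delta_2\sigma_0$ are
$$
a_0b_0+a_{-1}b_{-1}-2\qquad\text{and}\qquad2c^*-2-a_{-1}a_0-b_{-1}b_0.
$$
Both fields have zero mean, so their symbols have no scalar term. The symbols are
$$
\tfrac18\,(e_1\wedge e'_1+e_0\wedge e'_2)\qquad\text{and}\qquad\tfrac18\,(e_1\wedge e'_1-e_0\wedge e'_2).
$$
These span the invariant part of level 2. ∎

#### 3.3.2 The critical limit

Lemmas 2 and 3 control large distances. We also need an expansion in $t$ whose dependence on distance is known. Put $t_x=t_*n^{-17/8}$.

**Lemma 4.** *For each odd local $O$ and each $N\ge1$, there are coefficients $c_{ij}(x)$ such that, for $0<t\le t_x$,*
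$$
\langle\sigma_xO\rangle=\sum_{0\le j\le i<N}c_{ij}(x)\,t^i\ln^jt+O\big((n^2t)^N|\ln t|^{2N}\big). \tag{3.14}
$$
*The remainder is uniform in $x$.*

*Proof.* By rotating the lattice we may take $x_2\ge|x_1|$. Rewrite (3.10) as
$$
\big\langle\Omega,(\hat\sigma_{x_1}\hat\sigma_0)(\hat\sigma_0V\hat\sigma_0)^{x_2}(\hat\sigma_0A\hat\sigma_0)\Omega\big\rangle.
$$
The first bracket is a product of blocks $a_jb_j$. Put
$$
\xi=b_{-1}\cosh K-a_{-1}\sinh K,\qquad\xi'=a_0\cosh K-b_0\sinh K.
$$
Since $\xi^2=-1$, equation (3.9) gives $\hat\sigma_0V\hat\sigma_0=\xi(-c^*\xi-s^*\xi')V$.

By Wick's theorem, the correlation is therefore a fixed finite combination, with analytic coefficients, of Pfaffians $\mathrm{Pf}\,\mathsf A(t)$ of size $O(n)$. For the finitely many $x$ not lying above the support of $O$ the same is true, since $\sigma_xO$ is itself an even polynomial in the fermions.

Deleting $2k$ rows and the corresponding columns amounts to omitting $2k$ fermions from the operator product. Each intact block $a_jb_j$ or $\hat\sigma_0V\hat\sigma_0$ has norm 1, and each broken block has bounded norm. Every such minor is thus at most $C^{k+1}$, uniformly as $t\downarrow0$.

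The entries of $\mathsf A$ have the form $\langle\Omega,\psi(f)V^\ell\psi(f')\Omega\rangle$, and the projection onto creation operators is $(e^\gamma-M)/(2\sinh\gamma)$. Each entry is consequently a combination, with uniformly bounded analytic coefficients, of a bounded number of lattice Green functions
$$
\mathcal G(j,\ell)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{e^{ijq-\ell\gamma}}{\sinh\gamma}=\int_0^\infty e^{-\delta^2\varsigma}H(\varsigma)\,d\varsigma.
$$
Here $|j|,\ell=O(n)$, $\delta=\sqrt2\sinh(K-K^*)$, and $H(\varsigma)=e^{-2\varsigma}I_j(\varsigma)I_\ell(\varsigma)$ is a product of modified Bessel functions.

We have $0\le H\le C/(1+\varsigma)$. For $\varsigma\ge n^2$, Laplace's method gives, to any order $P$,
$$
H=\sum_{i<P}h_i\varsigma^{-1-i}+O(n^{2P}\varsigma^{-P-1}),\qquad|h_i|\le Cn^{2i}.
$$
Split the integral at $\varsigma=n^2$. There are three kinds of contribution.

- The lower range gives a power series in $(n\delta)^2$ with coefficients $O(\ln n)$.
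- The term $h_i$ gives an exponential integral. This is a power series in $(n\delta)^2$ plus a multiple of $(n\delta)^{2i}\ln(n\delta)$, with bounded coefficients.
- The remainder has $P-1$ bounded derivatives with respect to $(n\delta)^2$.

Since $P$ is arbitrary, for every $N$ we obtain
$$
\mathcal G=\sum_{i<N}(n\delta)^{2i}(u_i+u_i'\ln\delta)+O\big((n\delta)^{2N}|\ln\delta|\big),\qquad|u_i|,|u_i'|\le C\ln n.
$$

The ratio $\delta/t$ is analytic and nonzero at $t=0$. In an entry of $\mathsf A$, the coefficients of $t^i$ and $t^i\ln t$ are therefore $O(n^{2\lfloor i/2\rfloor}\ln n)$. The entries are bounded, so there is no logarithm at order $t^0$.

Put $\mathsf B=\mathsf A(t)-\mathsf A(0)$. Since $\lfloor i/2\rfloor\le i-1$ for $i\ge1$, each entry of $n^2\mathsf B$ has the form
$$
\sum_{i=1}^{N}(n^2t)^i(u_i+u_i'\ln t)+O\big((n^2t)^{N+1}|\ln t|\big), \tag{3.15}
$$
with new coefficients that are again $O(\ln n)$.

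Finally, expand $\mathrm{Pf}(\mathsf A(0)+\mathsf B)$ in powers of $\mathsf B$. By the bound on minors, the terms of degree $k$ have total modulus at most
$$
\frac{C\,(Cn^2\max|\mathsf B|)^k}{k!}\le\frac{C\,(Cn^2t\ln^2t)^k}{k!}.
$$
For $t\le t_x$ the quantity $n^2t\ln^2t$ is bounded, so the degrees $k\ge N$ fit within the remainder of (3.14). Inserting (3.15) into the degrees $k<N$ gives the stated expansion. ∎

We can now prove Theorem 2(b). Recall that $O$ has the symmetry of the square.

*The two subtractions agree at $K_c$.* Apply Lemmas 2 and 3, first as stated and then with the axes exchanged. In the sector $\frac12\le x_2/x_1\le2$ of the first quadrant, the difference of the two estimates gives
$$
|\eta_1-\eta_2|\,|(\Delta_1-\Delta_2)G(x)|\le C|\ln t|^{1/2}n^{-17/4}.
$$
Take $t=n^{-7}$. Lemma 4 with $N=1$ then gives $G=G_c+O(n^{-5}\ln^2n)$.

If $\eta_1(K_c)\ne\eta_2(K_c)$, it follows that $(\Delta_1-\Delta_2)G_c=O(n^{-4})$ in the sector. The sum of this quantity against $\phi(x/L)$, for a smooth test function $\phi$ supported in the sector, is then $O(L^{-2})$. Summation by parts shows that the same sum equals
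$$
\text{const}\cdot L^{-1/4}\int\phi\,(\partial_1^2-\partial_2^2)|x|^{-1/4}\,d^2x+o(L^{-1/4}).
$$
The integral is nonzero for suitable $\phi$, which is a contradiction. Hence $\eta_1(K_c)=\eta_2(K_c)$, and we call this number $\eta$.

*A summable remainder.* Define
$$
F_x(t)=\big\langle\sigma_x\,[\,O-R\sigma_0-\eta(\Delta_1+\Delta_2)\sigma_0\,]\big\rangle.
$$
The subtracted differences sum to zero over $x$, so $D=\sum_xF_x$. Since $\eta_i-\eta=O(t)$, Lemmas 2 and 3 give
$$
|F_x(t)|\le C|\ln t|^{1/2}\big(n^{-17/4}+t\,n^{-9/4}\big). \tag{3.16}
$$
By the symmetry of the square, this holds in every direction.

*Bounds on the coefficients.* Apply Lemma 4 to $F_x$ with $N=40$, so that $(n^2t_x)^N\le n^{-5}$. Below, $B$ denotes a sufficiently large fixed power.

On $[t_x/2,t_x]$, equations (3.14) and (3.16) bound the finite sum in (3.14) by $Cn^{-17/4}\ln^Bn$. The functions $\theta^i\ln^j\theta$ are linearly independent on $[\frac12,1]$. Substituting $t=\theta t_x$ and using the equivalence of norms in finite dimension, we find
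$$
|c_{ij}(x)|\le C\,n^{-17/4}\,t_x^{-i}\ln^Bn. \tag{3.17}
$$
For $i=1$ the right side is $O(n^{-17/8}\ln^Bn)$. The sums
$$
D_0=\sum_xc_{00}(x),\qquad D_1=\sum_xc_{11}(x),\qquad D_2=\sum_xc_{10}(x)
$$
therefore converge absolutely over $\mathbb Z^2$.

*Summation.* Let $r_x=F_x-c_{00}-c_{11}t\ln t-c_{10}t$. We treat near and far sites separately.

- If $t\le t_x$, equations (3.14) and (3.17) give $|r_x|\le Cn^{-17/4}(t/t_x)^2|\ln t|^B\le Ct^2|\ln t|^B$. There are $O(t^{-16/17})$ such sites.
- If $t>t_x$, then $n^{-17/4}\le Ct\,n^{-17/8}$. Equations (3.16) and (3.17) give $|r_x|\le Ct\,|\ln t|\,n^{-17/8}\ln^Bn$. These sites have $n>(t_*/t)^{8/17}$.

Each range contributes $O(t^{18/17})$ times a power of $|\ln t|$. This proves (3.8).

*The singular term is present.* The coefficient $D_1$ is linear in $O$. Changing $O$ by an amount of order $t$ affects only $D_2$ and the remainder, so $D_1$ depends only on $O|_{K=K_c}$.

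Let $\Sigma$ be the sum of the four neighbours of the origin, and let $Q=\sigma_{(1,0)}\sigma_{(1,1)}$. Take
$$
O=Q\,\sigma_0\,e^{-K\sigma_0\Sigma}\cosh K\Sigma.
$$
Conditional on all the other spins, $O$ has mean zero and $\sigma_0O$ has mean $Q$. Thus $R=0$, and $D$ is Onsager's nearest-neighbour correlation,
$$
E(K)=\frac1{\sqrt2}-\frac4\pi\,t\ln t+O(t).
$$
For this interaction $D_1=-4/\pi\ne0$. **This completes the proof of Theorem 2.** ∎

Combining (3.7) and (3.8), the first-order diameter of every model (3.4) is
$$
\rho_d-\rho_c=-\frac{\pi g}{8}\,D_1\,\big[E(K)-E(K_c)\big]+O(gt). \tag{3.18}
$$
This is the mixed-field prediction. The slope of the analytic line (3.6) determines the first-order change in $r$, and the convergent lattice sum $D_1$ determines $s$.

## 4 Conclusions

Wilding and Müller found numerically, in two models, that linear mixing of temperature and chemical potential accounts for the leading liquid-vapour asymmetry. We have shown that in two broad settings the pressure mixing later added to this description is absent.

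For finite systems the result is independent of the model and of the strength of its asymmetry. The standard complete-scaling form (2.3) is impossible unless $j_2=0$. Estimates of the Yang-Yang ratio obtained by fitting its $L^{-\beta/\nu}$ amplitude, as in [7], therefore need to be re-examined. Lemma 1 also supplies a test for any replacement: each power-law correction to the scaled partition function must be an entire function of the field.

For the planar lattice gas no scaling hypothesis is needed. At first order, every finite-range asymmetry leaves the coexistence line analytic, and generically produces an energy-like diameter with no $t^{2\beta}$ term. These properties, familiar from decorated lattice gases, thus do not depend on an exact mapping to the Ising model.

Two questions remain open. Theorem 2 concerns first-order coefficients in two dimensions, and does not control a fixed nonzero $g$ all the way to the critical point. Theorem 1 restricts the form that finite-size scaling can take, but does not exclude a bulk anomaly in three dimensions accompanied by different finite-size functions.
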